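\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lsim}{\preccurlyeq}
\newcommand{\tsync}{\tau_{\rm sync}}
\newcommand{\tmeet}{\tau_{\rm meet}}

\begin{document}
\title{On the synchronization of random road colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

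\begin{abstract}
Coloring the edges of an $r$-out regular graph on $n$ vertices turns it into a Deterministic Finite Automaton (DFA). We fix the graph and choose only the colors at random. We show that, on every graph whose random walk mixes within a small power of $n$ and has a nearly flat stationary measure, all colorings but a fraction $\exp(-n^{\Omega(1)})$ are synchronizing. This covers all expanders, and proves for these graphs a strong form of a conjecture of Gusev and Szyku{\l}a. If, in addition, the walk seldom returns to its starting point, then the time a random word takes to synchronize the automaton, divided by the mean meeting time of two independent walks, converges to the absorption time of Kingman's coalescent. The conjecture of Quattropani and Sau on random DFA is a special case.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{road coloring theorem}, conjectured by Adler, Goodwyn and Weiss \cite{AGW} and proved by Trahtman \cite{Tra}, states that every strongly connected and aperiodic out-regular graph has a \emph{synchronizing} coloring: one for which some word leads all vertices to the same vertex. The proof constructs one special coloring. Yet experiments indicate that there is no need to search for it. Gusev and Szyku{\l}a \cite{GS} conjectured that, apart from one graph on six vertices, a fraction at least $1-1/r$ of the colorings is always synchronizing, where $r$ is the out-degree. To our knowledge, no bound of this kind is available for general expanders.

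Much more is known when the \emph{graph} is random too. A uniformly random DFA is synchronizing with high probability \cite{Ber,Nic}, and even has a synchronizing word of length $n^{1/2+o(1)}$ \cite{CP,Mar}. These proofs rely on the fact that an unexplored edge leads to a uniformly random vertex. Quattropani and Sau \cite{QS} proposed a different explanation: walks that read the same random word should behave like independent coalescing walks. The latter are described by Kingman's coalescent under the mean field conditions of Oliveira \cite{Oli}, which involve only the mixing time and the stationary measure of one walk. In \cite{QS} it is proved that two independent walks on a random DFA meet after $(1+o(1))n$ steps on average, and it is conjectured that a random word synchronizes after $(2+o(1))n$ letters.

In this work, we show that mean field conditions are by themselves responsible for synchronization, and that the graph need not be random. First, on \emph{every} graph satisfying such conditions, almost all colorings are synchronizing. Nothing is assumed on the local geometry: short cycles, loops and multiple edges are allowed. Second, if short returns of the walk are rare, the comparison with independent walks is asymptotically exact.

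Two difficulties arise. The first is that the coloring carries only $O(n)$ random bits, while all $n^2$ pairs of vertices must be controlled. We deal with it through a concentration lemma, which turns an annealed estimate that survives conditioning on a few colors into a quenched one. The second is that a walk which revisits a vertex finds the same colors there. On an undirected graph, for instance, this happens at a positive fraction of the steps, so two walks reading the same word are not independent even under the annealed law. We get around this by \emph{steering} one walk along a route on which it cannot be overtaken. The letters it spells are then fresh, and the other walk is exactly a simple random walk.

Section \ref{sec:results} contains the model and the results. Section \ref{sec:tools} states the concentration lemma and two annealed estimates, which are proved in Sections \ref{sec:steer} and \ref{sec:word}. The theorems are deduced in Section \ref{sec:proofs}, and the concentration lemma is proved in Appendix \ref{app}.

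\section{Model, main results, and motivations}\label{sec:results}
Fix $r\ge2$, and let $V=[n]$ and $\cC=[r]$. Let $G$ be a directed graph on $V$ in which every vertex has $r$ out-going edges. A \emph{coloring} $\sigma=(\sigma_v)_{v\in V}$ consists of a bijection $\sigma_v$ between $\cC$ and the out-going edges of $v$, for each $v$. For a word $w$ over $\cC$, we write $w(x)$ for the vertex reached from $x$ by following the letters of $w$. The word \emph{merges} $x$ and $y$ if $w(x)=w(y)$, and is \emph{synchronizing} if it merges all pairs. The graph $G$ is deterministic, and $\P,\E$ refer to a uniformly random coloring.

Let $P$ be the transition matrix of the simple random walk on $G$, which does not depend on $\sigma$. For an integer $T\ge\log n$, we call $G$ \emph{$T$-mean field} if $P$ has a stationary measure $\pi$ with
\begin{equation}\label{eq:MF}
\max_{x\in V}\|P^T(x,\cdot)-\pi\|_{\rm TV}\le n^{-10},\qquad \max_{x\in V}\pi(x)\le \frac Tn .
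\end{equation}
If $t_{\rm mix}$ is the mixing time with threshold $1/(2e)$, the first condition holds for all $T\ge t_{\rm mix}\lceil10\log n\rceil$. Throughout, $n$ is large in terms of $r$.

\begin{theorem}\label{th:1}
There are absolute constants $c,C>0$ with the following property. If $G$ is $T$-mean field and $T\le n^c$, then with probability at least $1-e^{-T}$ every two vertices are merged by a word of length at most $T^C$. In that case, $\sigma$ has a synchronizing word of length at most $nT^C$.
\end{theorem}

Since \eqref{eq:MF} is preserved when $T$ increases, we may take $T=\lfloor n^c\rfloor$ and obtain:

\begin{corollary}\label{cor:1}
If $t_{\rm mix}\le n^{c/2}$ and $\max_x\pi(x)\le n^{c/2-1}$, then the fraction of colorings of $G$ that are not synchronizing is at most $\exp(-\lfloor n^c\rfloor)$.
\end{corollary}

This applies to every $r$-regular undirected graph with absolute spectral gap at least $n^{-c/3}$. If the gap is bounded below, then Theorem \ref{th:1} also gives, for almost all colorings, a synchronizing word of length $n(\log n)^{O(1)}$.

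We turn to random words. Let $\bQ$ be the law of an infinite sequence of independent uniform letters. Given $\sigma$, let $\tsync$ be the length of its shortest synchronizing prefix. Let $\tmeet$ be the meeting time of two \emph{independent} walks on $G$, whose law we denote by $\bP$, and set
\[
m=\bE_{\pi\otimes\pi}[\tmeet],\qquad \varrho=\sup_{j\ge1}\sum_{x\in V}\pi(x)P^j(x,x).
\]
Finally, let $\theta_2,\theta_3,\dots$ be independent exponential variables, $\theta_i$ having rate $\binom i2$, and let $d_W$ be the $L^1$-Wasserstein distance.

\begin{theorem}\label{th:2}
Consider a sequence of $T$-mean field graphs with $T\le n^c$ and $\varrho\le n^{-2/3}$. Then the law of $\tsync$ under $\bQ$ satisfies
\[
d_W\Big(\frac{\tsync}{m},\ \sum_{i\ge2}\theta_i\Big)\overset{\P}{\longrightarrow}0 .
\]
In particular, $\bE_{\bQ}[\tsync]/m\to2$ in probability.
\end{theorem}

For example, on de Bruijn graphs $\varrho=1/n$ and $m\sim rn/(r-1)$. A random word thus needs about $2rn/(r-1)$ letters to synchronize a typical coloring, whereas $\log_r n$ letters suffice for the standard one. Applying the theorem to a random graph, we obtain \cite[Conjecture 2.7]{QS}.

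\begin{corollary}\label{cor:2}
For the random DFA of \cite{QS}, in which every vertex independently chooses a uniform list of $r$ distinct out-neighbors, Theorem \ref{th:2} holds with $m$ replaced by $n$.
\end{corollary}

\subsection{Motivation and related open problems}
\subsubsection{Counting synchronizing colorings}
One cannot replace ``almost all'' by ``all'' in Corollary \ref{cor:1}: a graph with all in-degrees equal to $r$ has a coloring in which every letter is a permutation. A sufficient condition on $\pi$ for all colorings to be synchronizing is given in \cite{GP}. Nor can one drop the hypotheses, since \cite{GS} exhibits arbitrarily large graphs for which the fraction of synchronizing colorings is exactly $1-1/r$. Our results leave the conjecture of \cite{GS} open for slowly mixing graphs. We make no attempt to optimize $c$.

\subsubsection{Coupled and independent walks}
The coupled meeting problem on a random DFA also arises in learning theory; see \cite{QS} and the recent work \cite{Che}. Theorem \ref{th:2} does not cover undirected graphs, for which $\varrho\ge1/r$. It would be interesting to determine the behavior of $\tsync$ there. We also do not know whether the length in Theorem \ref{th:1} can be lowered to $n^{1/2}T^{O(1)}$, as it can for random DFA; see \cite{Szy} for the questions that remain in that model.

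\section{Local functions and annealed estimates}\label{sec:tools}
From now on, $G$ is $T$-mean field and $T\le n^c$. We write $f\lsim g$ if $f\le T^{O(1)}g$ with an absolute exponent. The constant $c$ is chosen last, so that all these powers of $T$ are at most $n^{1/100}$. We constantly use the following consequence of \eqref{eq:MF}:
\begin{equation}\label{eq:flat}
P^s(x,v)\le 2T/n\qquad\text{for all }x,v\in V\text{ and }s\ge T .
\end{equation}

\subsection{A concentration lemma}
A \emph{partial coloring} $\xi$ prescribes $\sigma_v$ on a set of vertices. We denote this set by $\xi$ as well, and its size by $|\xi|$. A function of $\sigma$ is \emph{$K$-local} if it has the form
\[
Z=\sum_j a_j\ind\{\sigma\text{ extends }\xi_j\},\qquad a_j\ge0,\quad |\xi_j|\le K .
\]
For instance, if a randomized procedure inspects the colors of at most $K$ vertices and returns a nonnegative number, then its mean output given $\sigma$ is $K$-local.

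\begin{lemma}\label{lem:conc}
Let $Z$ be $K$-local.
\begin{enumerate}
\item[(a)] If $\E[Z\mid\xi]\le b$ whenever $|\xi|\le LK$, then $\E[Z^L]\le b^L$.
\item[(b)] If $K$ is large and $|\E[Z\mid\xi]-1|\le K^{-6}$ whenever $|\xi|\le K^{11}$, then
\[
\P\big(|Z-1|>1/K\big)\le e^{-K^2}.
\]
\end{enumerate}
\end{lemma}

Part (a) is the moment method with several annealed walks, as used in \cite{BCS}. Part (b) is in the spirit of polynomial concentration \cite{KV}, and rests on Talagrand's inequality \cite{Tal}. It allows a few vertices, such as the starting points of the walks, to appear in every term of $Z$.

\subsection{Two annealed estimates}
We write $\P^\xi$ for the joint law of a uniform coloring extending $\xi$ and of any auxiliary randomness. Under $\P^\xi$, the colors in $\xi$ are \emph{revealed} from the start, and any other $\sigma_v$ is revealed when a walker first leaves $v$.

\begin{proposition}\label{pr:steer}
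For all $x\ne y$ there are an integer $K\in[T,T^C]$ and a $K$-local function $Z$ such that:
\begin{enumerate}
\item[(i)] if $Z(\sigma)>0$, then a word of length at most $K$ merges $x$ and $y$;
\item[(ii)] $|\E[Z\mid\xi]-1|\le K^{-6}$ whenever $|\xi|\le K^{11}$.
\end{enumerate}
\end{proposition}

The second estimate concerns walkers that all read the same uniformly random word. Let $\tau_{xy}$ be the meeting time of those started at $x$ and $y$. The number of \emph{mergers} in a time interval is the drop in the number of occupied vertices. Set
\[
B=50T,\qquad \beta=\bP_{\pi\otimes\pi}(\tmeet=T).
\]

\begin{proposition}\label{pr:word}
Assume $\varrho\le n^{-2/3}$. Then $1/(2nT)\le\beta\le T/n$ and $\beta m\to1$. Moreover, if $|\xi|\le T^{22}$:
\begin{enumerate}
\item[(i)] for all $x,y$, \ $\big|\P^\xi(\tau_{xy}<B)+\beta^{-1}\P^\xi(\tau_{xy}=B)-1\big|\le n^{-1/4}$;
\item[(ii)] from any four starting points, two or more mergers occur at times in $[B,3B]$ with $\P^\xi$-probability at most $n^{-1.3}$;
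\item[(iii)] two walkers started from $\pi\otimes\pi$ meet by time $2B$ with $\P^\xi$-probability at most $n^{-0.6}$.
\end{enumerate}
\end{proposition}

\section{Steering two walks together. Proof of Proposition \ref{pr:steer}}\label{sec:steer}
\subsection{Organization of the proof}
In Section \ref{ss:leader} we steer one walker along a random self-avoiding route, and show that the other separates from it and mixes. It remains to make them meet. The natural attempt succeeds with probability about $1/n$, and one must exclude that a few revealed colors inflate this probability. This can be done when a typical word leaves a stationary walker spread out (Section \ref{ss:diffuse}). In the opposite case, a random word already merges many pairs, and we use one to finish (Section \ref{ss:conc}).

Fix $x\neq y$, a number $M\ge1$, and a partial coloring with $|\xi|\le M$.

\subsection{Leader and follower}\label{ss:leader}
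Let $\ell=8T^2$, and let $\zeta=(\zeta_0,\dots,\zeta_\ell)$ be a stationary walk independent of $\sigma$. Its \emph{early part} is the one up to time $3T^2$, and its \emph{late part} is the one from time $6T^2$ on. Let $t_0$ be the time of the last visit to $\zeta_0$, and $t_{i+1}$ that of the last visit to $\zeta_{t_i+1}$, until $\ell$ is reached. The vertices $\gamma_i=\zeta_{t_i}$ form a self-avoiding path $\gamma$ from $\zeta_0$ to $\zeta_\ell$, the loop erasure of $\zeta$.

Fix two shortest-path trees, rooted at $x$ and at $y$. Of the two walkers started at $x$ and $y$, the \emph{leader} is the one at smaller directed distance to $\zeta_0$, or $x$ in case of a tie. The other is the \emph{follower}. Let $\eta$ be the path to $\zeta_0$ in the tree of the leader. We call $\zeta$ \emph{admissible} if
\begin{itemize}
\item $\zeta_s\ne\zeta_t$ whenever $|s-t|\ge T$;
\item $\eta$ exists, has length at most $T$, and contains no $\zeta_t$ with $t\ge T$.
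\end{itemize}
By \eqref{eq:MF} and \eqref{eq:flat},
\begin{equation}\label{eq:adm}
\P^\xi(\zeta\text{ is not admissible})\lsim 1/n,\qquad \P^\xi(\zeta\text{ visits }\xi)\lsim M/n .
\end{equation}
For admissible $\zeta$ we have $t_{i+1}-t_i\le T$ and $i\le t_i<(i+1)T$. In particular, $\gamma$ has length at least $8T$.

The \emph{route} of the leader follows $\eta$ up to its first vertex on $\gamma$, and then follows $\gamma$ to its end. At each step both walkers read the color of the next edge of the route. The route is self-avoiding and enters $\gamma$ before $\gamma_T$. We shift time so that, once on $\gamma$, the leader is at $\gamma_s$ at time $s$. For admissible $\zeta$, the route up to time $2T$ is determined by the early part of $\zeta$.

Let $\cE$ be the event that the walkers meet no later than the leader's arrival on $\gamma$. Let $\cG_s$ be the event that $\cE$ fails and the follower avoids $\gamma$ up to time $s$, and put $\cG=\cG_{2T}$.

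\begin{lemma}\label{lem:sep}
$\P^\xi(\zeta\text{ is admissible, and neither }\cE\text{ nor }\cG\text{ occurs})\lsim M/n$.
\end{lemma}
\begin{proof}
By \eqref{eq:adm} we may assume that $\zeta$ avoids $\xi$. Let $e$ be the last edge of the route with tail in $\xi$, and let $s_0$ be the time just after it is crossed. If there is no such edge, let $s_0$ be the initial time. The pair formed by the leader and $e$ takes at most $2(rM+1)$ values. Since $\eta$ lies in a fixed tree, for each value the motion up to time $s_0$ is a function of $\sigma$ alone.

We claim that from time $s_0$ on, until the walkers meet or the follower visits $\gamma$, the leader stands on an unrevealed vertex. On $\gamma$ this is clear. On $\eta$, the distance from the leader to $\zeta_0$ drops by one at each step. That of the follower is initially no smaller, and drops by at most one. Hence the leader is strictly closer to $\zeta_0$ than every vertex previously occupied by either walker, and the claim follows.

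During this period the letters are therefore independent and uniform, and the follower moves as a simple random walk. For each of the $2(rM+1)$ values, extend the follower's path up to time $s_0$ by $3T$ steps of an independent walk. The law of the resulting path does not depend on $\zeta$, so it meets $\zeta$ with probability $\lsim1/n$. A union bound concludes.
\end{proof}

Given an admissible $\zeta$, we compare the process with the following \emph{reference model}. The coloring is uniform and unconditioned. At time $2T$ the leader is at $\gamma_{2T}$, while the follower has law $\pi$, independently of the coloring.

Let $S$ consist of $\xi$, the vertices left by the follower before time $T$, and the route before $\gamma_{2T}$. Then $|S|\lsim M$. The comparison rests on three observations.
\begin{enumerate}
\item[(O1)] Suppose that some vertices of the remaining route are unrevealed. Let the follower read independent uniform letters in place of those spelled at these vertices. This does not change the probability of any event on which each of these vertices is left only once, by the leader on its route.
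\item[(O2)] If this replacement is made between times $T$ and $2T$, then the law of the follower at time $2T$, given $\sigma$ and the past up to time $T$, is within $n^{-10}$ of $\pi$. Thus an event concerning the later motion, on which $S$ is not visited, has the same probability as in the reference model up to $n^{-10}$.
\item[(O3)] For admissible $\zeta$, the set $S$ is a function of $\sigma$ and the early part of $\zeta$. Given these, the late part is within $n^{-10}$ of a stationary walk.
\end{enumerate}

In each of the two cases below we specify an event $\cM$ that concerns the motion after time $2T$ and implies a meeting. We let $a(\zeta)$ be its probability in the reference model, and choose a set $\cZ$ of admissible walks on which $a(\zeta)$ is not too small. Then we define
\begin{equation}\label{eq:Z}
Z(\sigma)=\E\Big[\ind_\cE+\frac{\ind_{\cG\cap\cM}}{a(\zeta)}\ \Big|\ \sigma,\ \zeta\in\cZ\Big].
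\end{equation}
This function is $K$-local and satisfies (i), provided that $K$ is at least twice the number of letters read. Only (ii) requires proof.

\subsection{The diffuse case}\label{ss:diffuse}
Let $\lambda=T^{-A}$, where $A$ is a large absolute constant. In this subsection, the exponents hidden in $\lsim$ do not depend on $A$. For a word $u$, put
\[
\mu_u(v)=\sum_{z\in V}\pi(z)\,\P(u(z)=v).
\]
A trajectory $(y_0,\dots,y_j)$ reading $u_1\cdots u_j$ is \emph{diffuse} if $\mu_{u_1\cdots u_i}(y_i)\le\lambda$ for all $i\le j$. Consider a walker started from $\pi$ that reads a uniform word of length $\ell$ in a uniform coloring, and let $H$ be the probability that its trajectory is not diffuse. Here we assume $H\le\lambda$.

Call an index $j$ \emph{final} if $t_j>\ell-T$. There are at most $T$ final indices, and each is at least $7T$. Let $\cM$ be the event that, for some final $j$:
\begin{itemize}
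\item the follower avoids $\gamma$ at times in $[2T,j)$ and is at $\gamma_j$ at time $j$;
\item its trajectory from time $2T$ to time $j$ is diffuse.
\end{itemize}
By (O1), $a(\zeta)$ may be computed with letters independent of the coloring, in which case the follower is a stationary walk. In particular, $a(\zeta)\le T^2/n$.

\begin{lemma}\label{lem:a}
The set $\cZ$ of admissible walks with $a(\zeta)\ge1/(8nT)$ has probability at least $1/(8T^3)$.
\end{lemma}
\begin{proof}
Let $(\delta_s)_{s\in\mathbb Z}$ be a stationary walk independent of $\zeta$. Let $\cD_i$ be the event that $\zeta$ is admissible, that $\delta_{-i}=\gamma_j$ for a final $j$, and that $\delta$ avoids $\gamma$ during the preceding $\ell$ steps. All the $\cD_i$ have the same probability.

The event $\delta_0=\zeta_\ell$ has probability $\sum_v\pi(v)^2\ge1/n$. By \eqref{eq:flat} and \eqref{eq:adm}, its intersection with each of the following events has probability $\lsim n^{-2}$:
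\begin{itemize}
\item $\zeta$ is not admissible;
\item $\delta$ visits $\zeta$ at a time in $[-\ell-T,-T]$;
\item $\delta_s=\zeta_t$ for some $s\in(-T,0]$ and $t\le\ell-T$.
\end{itemize}
If $\delta_0=\zeta_\ell$ and none of these occurs, then the first visit of $\delta$ to $\gamma$ in $(-T,0]$ realizes some $\cD_i$ with $0\le i<T$. Hence $\cD_0$ has probability at least $1/(2nT)$.

By stationarity of $\delta$, this would bound $\E[a(\zeta);\ \zeta\text{ admissible}]$ from below if diffuseness were not required. That requirement costs at most the probability that a stationary trajectory of length $\ell$ is not diffuse and meets the independent walk $\zeta$, which is $\lsim\lambda/n$. For large $A$ we get $\E[a(\zeta);\ \zeta\text{ admissible}]\ge1/(4nT)$. The claim follows from $a(\zeta)\le T^2/n$.
\end{proof}

\begin{lemma}\label{lem:mean}
$|\E[Z\mid\xi]-1|\lsim M^2(\lambda+1/n)$.
\end{lemma}
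\begin{proof}
By Lemma \ref{lem:a}, conditioning on $\cZ$ costs a factor $\lsim1$, and dividing by $a(\zeta)$ costs a factor $\lsim n$. All walks $\zeta$ below are admissible.

\emph{Suppose first that $\zeta$ avoids $\xi$.} Condition on $\zeta$ and on a history up to time $T$ that belongs to $\cG_T$. By (O1), the probability of $\cG\cap\cM$ may be computed with all letters after time $T$ independent of $\sigma$. The follower is then a simple random walk. As final indices exceed $3T$, \eqref{eq:flat} shows that the conditional probability of $\cM\setminus\cG$ is at most $2T^2/n$ times that of $\cG^c$. By Lemma \ref{lem:sep}, this averages to $\lsim M/n^2$.

By (O2), the conditional probability of $\cM$ differs from $a(\zeta)$ by at most $2R+2n^{-10}$. Here $R$ is the probability that a stationary walk of length $\ell$ visits both $S$ and the late part of $\zeta$. By (O3), $R$ averages to $\lsim M/n^2$. Therefore, up to an error $\lsim M/n$, these walks contribute to the second term of \eqref{eq:Z} the probability, given $\cZ$, that $\zeta$ avoids $\xi$ and $\cG_T$ occurs. By \eqref{eq:adm} and Lemma \ref{lem:sep}, the latter is $\P^\xi(\cE^c\mid\cZ)$, again up to $\lsim M/n$.

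\emph{Suppose next that $\zeta$ visits $\xi$.} It remains to prove that
\begin{equation}\label{eq:touch}
\P^\xi(\zeta\text{ is admissible and visits }\xi,\ \cG\cap\cM)\lsim \frac{M^2}n\Big(\lambda+\frac1n\Big).
\end{equation}
Both the early and the late part of $\zeta$ visit $\xi$ with probability $\lsim M^2/n^2$. Two cases are left.

If the late part avoids $\xi$, then so do $\gamma_{j-T},\dots,\gamma_{j-1}$, for every final $j$. On $\cG\cap\cM$ the follower has not visited these vertices. By (O1) and \eqref{eq:flat}, the probability of $\cG\cap\cM$ given $\zeta$ is thus at most $2T^2/n$.

If the early part avoids $\xi$, apply (O1) between times $T$ and $2T$. Condition on the past up to time $T$ and on the colors along $\gamma$, which fix the word $w$ read after time $2T$. By (O2), the follower starts reading $w$ from $\pi$, up to $n^{-10}$. Until its first visit to $S\cup\gamma$ it uses only unconditioned colors. Hence this visit occurs at a vertex $v$ after $i$ letters with probability at most $\mu_{w_1\cdots w_i}(v)$. On $\cM$ such a visit takes place at a pair $(i,v)$ for which this number is at most $\lambda$. There are $\lsim M$ pairs, so $\cG\cap\cM$ has probability $\lsim M\lambda$ given $\zeta$.

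Together with \eqref{eq:adm}, these bounds give \eqref{eq:touch}.
\end{proof}

Take $K=T^3$ and $M=K^{11}$. Lemma \ref{lem:mean} yields (ii) when $A$ is large and $c$ is small. This fixes $A$, and from now on hidden exponents may depend on it.

\subsection{The concentrated case}\label{ss:conc}
Assume $H>\lambda$. Let $\pi u$ be the image of $\pi$ under the word $u$ in the coloring $\sigma$, so that $\mu_u=\E[\pi u]$. Let $h(D)$ be the mean of $\|\pi u\|_2^2$ over $\sigma$ and a uniform word $u$ of length $D$. This is the probability that $u$ merges two independent samples from $\pi$, so $h$ is nondecreasing and at most $1$. By the inequalities of Markov and Jensen, $H\le(\ell+1)h(\ell)/\lambda$. Thus $h(\ell)\ge\kappa$, where $\kappa=\lambda^3$.

By the pigeonhole principle, there is $D$ with $\ell\le D\le\ell\lceil16/\kappa^2\rceil$ and $h(D+\ell)-h(D)\le\kappa^2/16$. Let $u$ be uniform of length $D$. If $w'$ is an independent uniform word of length $j\le\ell$, then the average of $\pi w'$ over $w'$ is $\pi$. Consequently,
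\begin{equation}\label{eq:incr}
\E\|\pi w'u-\pi u\|_2^2=h(D+j)-h(D)\le\kappa^2/16 .
\end{equation}
When the leader has completed its route, we let both walkers read $u$. Let $\cM$ be the event that they end at the same vertex.

\begin{lemma}
The set $\cZ$ of admissible walks with $a(\zeta)\ge\kappa/4$ has probability at least $\kappa/4$.
\end{lemma}
\begin{proof}
Fix an admissible $\zeta$, and let $w$ be the word spelled along $\gamma$ from $\gamma_{2T}$. Then $a(\zeta)$ is the mean of $(\pi wu)(u(\zeta_\ell))$. Let $\sigma'$ be obtained from $\sigma$ by resampling the colors on $\gamma$. The word $w$ is uniform and independent of $\sigma'$, so \eqref{eq:incr} holds for $w$ in $\sigma'$. In $\sigma'$, a walker started from $\pi$ and reading $wu$, or $u$, is a stationary walk. It visits $\gamma$ with probability $\lsim1/n$, and otherwise it moves in the same way in $\sigma$. Hence, in $\sigma$,
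\[
\E\big[\|\pi wu-\pi u\|_\infty\mid\zeta\big]\le\kappa/3 .
\]
On the other hand, $\zeta_\ell$ has law $\pi$ and is independent of $(\sigma,u)$. So $(\pi u)(u(\zeta_\ell))$ has mean $h(D)\ge\kappa$. With \eqref{eq:adm}, this gives $\E[a(\zeta);\ \zeta\text{ admissible}]\ge\kappa/2$, and the claim follows from $a(\zeta)\le1$.
\end{proof}

Now both the conditioning on $\cZ$ and the division by $a(\zeta)$ cost only a factor $\lsim1$. By \eqref{eq:adm}, we may discard the walks that visit $\xi$. For any other admissible $\zeta$, condition on a history in $\cG_T$. By (O1) and (O2), the probability of $\cG\cap\cM$ differs from $a(\zeta)$ by at most the sum of three terms: $n^{-10}$, the conditional probability of $\cG^c$, and the probability that a walker visits $S$ in the reference model.

The second term is controlled by Lemma \ref{lem:sep}. For the third, the follower is a stationary walk until it visits $\gamma$, so it visits $S\cup\gamma$ with probability $\lsim M/n$. The leader can visit $S$ only while reading $u$, when it is a simple random walk started at $\zeta_\ell$. By (O3), this has average probability $\lsim M/n$.

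Using Lemma \ref{lem:sep} once more to replace $\cG_T$ by $\cE^c$, we conclude that $|\E[Z\mid\xi]-1|\lsim M/n$. With $K=2(D+\ell+T)$, $M=K^{11}$ and $c$ small, this is (ii). Proposition \ref{pr:steer} is proved. \qed

\section{Meeting under a random word. Proof of Proposition \ref{pr:word}}\label{sec:word}
\subsection{Independent walks}
Clearly $\beta\le\sum_v\pi(v)^2\le T/n$. Two independent stationary walks are together at time $2T$ with probability at least $1/n$. They are together both then and at some time up to $T$ with probability $\lsim n^{-2}$. By stationarity, $\bP_{\pi\otimes\pi}(\tmeet=s)\le\beta$ for $s\ge T$. Hence $\beta\ge1/(2nT)$.

Now let the starting points be arbitrary, and let $\cA\subset\{\tmeet>s-2T\}$ be determined by time $s-2T$. Given $\cA$, the walks are within $2n^{-10}$ of $\pi\otimes\pi$ at time $s-T$. Subtracting the trajectories that meet in between, we get
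\begin{equation}\label{eq:hazard}
\bP(\cA,\ \tmeet=s)=\big(\beta+O(n^{-10})\big)\bP(\cA)-O(T/n)\,\bP(\cA,\ \tmeet<s-T).
\end{equation}
Start from $\pi\otimes\pi$, take $\cA=\{\tmeet>s-2T\}$, and sum over $s\ge2T$. This gives $\beta m\to1$.

\subsection{Bad times}
Consider at most four walkers reading the same uniform word under $\P^\xi$, up to time $3B$. Walkers that have met are identified. A walker is \emph{old} at time $s$ if its vertex is in $\xi$ or was occupied before time $s$. A time is \emph{bad} if two walkers are old.

Given the past, each walker is marginally a simple random walk. At a time that is not bad, the next steps are moreover independent: the old walker, if any, uses the fresh letter, and the others use fresh colors. So, from any time on, the system can be coupled with independent coalescing walks until the next bad time. Note that $\varrho\ge\sum_v\pi(v)^2\ge1/n$.

Part (iii) follows at once. Indeed, two independent stationary walks meet, or one of them becomes old, within $2B$ steps with probability $\lsim\varrho$.

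We say that a walker is on the \emph{recent path} of a walker, possibly itself, if it occupies a vertex visited by the latter during the previous $T-1$ steps.

\begin{lemma}\label{lem:ind}
Start independent coalescing walks at time $t$, after any history. The probability of a bad time in $[t+2T,3B]$ is $\lsim\varrho^2$.
\end{lemma}
\begin{proof}
Construct the coalescing walks from independent walks. Fix a time $s\ge t+2T$ and two of the walks. Their last $T$ steps are independent and stationary, up to $2n^{-10}$. Thus both are on their own recent path with probability $\lsim\varrho^2$. Each is on the recent path of the other with probability at most
\[
2n^{-10}+\sum_{i,j<T}\ \sum_{u,v}\pi(u)P^i(u,v)\,\pi(v)P^j(v,u)\lsim\varrho/n .
\]
In every other case in which both are old, the two walks can be ordered as follows. The first is old for a reason that does not involve the last $T$ steps of the second, and the second lies in a set of size $\lsim1$ determined without these steps. The first event has probability $\lsim\varrho$. By \eqref{eq:flat}, the second has conditional probability $\lsim1/n$.
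\end{proof}

\begin{lemma}\label{lem:real}
In the coupled system, after any history up to time $t\le 42T$, the probability of a bad time in $[t+4T,t+6T)$ is $\lsim\sqrt\varrho$.
\end{lemma}
\begin{proof}
Let $s\in[t+2T,t+6T)$. By its marginal law, a given walker is on its own recent path at time $s$ with probability $\lsim\varrho$. By \eqref{eq:flat}, it is in $\xi$, or at a vertex occupied by time $s-T$, with probability $\lsim1/n$.

Suppose first that there are two walkers $X,Y$. The only remaining way for $s$ to be bad is, up to symmetry,
\[
X_s=Y_{s-i}=u\quad\text{and}\quad Y_s=X_{s-j}=v,\qquad 1\le i\le j<T .
\]
Fix $i$ and $j$. Both $u=Y_{s-i}$ and $v=X_{s-j}$ are known at time $s-i$. Hence the event occurs together with $P^i(u,v)\le\sqrt\varrho$ with probability at most $\sqrt\varrho$. If it occurs with $P^i(u,v)>\sqrt\varrho$, then $X_{s+i}=X_{s-j}$ with conditional probability at least $\sqrt\varrho$. Such a return has probability at most $\varrho+n^{-10}$, so this second possibility has probability at most $2\sqrt\varrho$.

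By this bound and Lemma \ref{lem:ind}, any two walkers move as independent coalescing walks on $[t+2T,t+6T]$, except with probability $\lsim\sqrt\varrho$. Apply this to each pair in a larger system. At a time $s\in[t+4T,t+6T)$, one walker is then on the recent path of another, without being on its own, with probability $\lsim\sqrt\varrho$. So the probability that any walker is old at such a time is $\lsim\sqrt\varrho$.
\end{proof}

\subsection{Conclusion}
Divide $[0,48T)$ into eight blocks of length $6T$. Call a block successful if its last $2T$ times are not bad. By Lemma \ref{lem:real}, all blocks fail with probability $\lsim\varrho^4$. At time $6Ti-2T$, launch from the current positions an $i$-th system of independent coalescing walks, coupled with the true one until the next bad time. Let $\cA_i$ be the event that block $i$ is the first successful one. By Lemma \ref{lem:ind}, outside an event of probability $\lsim\varrho^2$, some $\cA_i$ occurs and the true system agrees with the $i$-th system up to time $3B$.

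Each of these systems is launched by time $46T$. So it has two mergers in $[B,3B]$ with probability $\lsim n^{-2}$. Since $\varrho^2\le n^{-4/3}$, part (ii) follows.

For (i), apply \eqref{eq:hazard} to the $i$-th system, with $s=B$ and with the event that $\cA_i$ occurs and there is no meeting by time $48T$. A first meeting in $(48T,B)$ has probability $\lsim1/n$. Summing over $i$, we find
\[
\big|\P^\xi(\tau_{xy}=B)-\beta\,\P^\xi(\tau_{xy}\ge B)\big|\lsim\varrho^2 .
\]
Dividing by $\beta\ge1/(2nT)$ proves (i). \qed

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{th:1}}
By Proposition \ref{pr:steer} and Lemma \ref{lem:conc}(b), a given pair has no merging word of length at most $T^C$ with probability at most $e^{-T^2}$. Since $T\ge\log n$, we have $n^2e^{-T^2}\le e^{-T}$ for large $n$. If all pairs have such words, merging two occupied vertices at a time produces a synchronizing word of length at most $nT^C$. \qed

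\subsection{Proof of Theorem \ref{th:2}}
With probability tending to $1$, the coloring has the following three properties. First,
\begin{equation}\label{eq:Q1}
\big|\bQ(\tau_{xy}=s)-\beta\,\bQ(\tau_{xy}\ge s)\big|\le\beta T^{-2}\qquad\text{for all }x,y\text{ and }s\ge B .
\end{equation}
For $s=B$, this follows from Proposition \ref{pr:word}(i) and Lemma \ref{lem:conc}(b), applied with $K=T^2$ to $\bQ(\tau_{xy}<B)+\beta^{-1}\bQ(\tau_{xy}=B)$. The Markov property extends it to $s>B$. Second, from any four starting points,
\begin{equation}\label{eq:Q2}
\bQ(\text{two or more mergers in }[B,3B])\le n^{-1.2}.
\end{equation}
This follows from Proposition \ref{pr:word}(ii), Lemma \ref{lem:conc}(a) with $L=100$, and a union bound. Third, by Proposition \ref{pr:word}(iii) and Markov's inequality,
\begin{equation}\label{eq:Q3}
\sum_{x,y}\pi(x)\pi(y)\,\bQ(\tau_{xy}\le2B)\le n^{-1/2}.
\end{equation}
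Fix such a coloring. Since $\beta m\to1$, it suffices to study $\beta\tsync$.

\emph{Reduction to finitely many walkers.} Let $g_0=\lfloor n^{1/100}\rfloor$. Start $g$ walkers at distinct vertices, with $2\le g\le g_0$, and let $p$ be the probability of a merger by time $3B$. We claim that
\begin{equation}\label{eq:drift}
p\ge g^2B\beta/40 .
\end{equation}
The right side tends to $0$, so we may assume $p\le1/2$. Let $X$ count the pairs with meeting time in $(2B,3B]$. By \eqref{eq:Q1}, the mean of $X$ is at least $g^2B\beta/10$. We have $X\le1$ unless there is a merger before time $B$ or there are two in $[B,3B]$. By \eqref{eq:Q1} applied from time $B$, the former event contributes at most $2pg^2B\beta=o(p)$ to the mean. By \eqref{eq:Q2}, the latter contributes at most $g^6n^{-1.2}=o(g^2\beta)$. The rest of the mean is at most $p$, which proves \eqref{eq:drift}.

Thus, from $N\le g_0$ occupied vertices, the mean time until the next merger is at most $120/(N^2\beta)$. If $N>g_0$, form $\lfloor N/g_0\rfloor$ disjoint groups of size $g_0$. By \eqref{eq:drift}, in $3B$ steps $N$ drops on average by at least $Ng_0B\beta/80$, and so $\log N$ drops on average by at least $g_0B\beta/80$. Hence this first phase lasts $O(\log n/(g_0\beta))=o(1/\beta)$ steps on average. Consequently, for fixed $j\ge1$ and any initial set,
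\begin{equation}\label{eq:descent}
\beta\,\bE_\bQ[\text{time until at most $j$ vertices are occupied}]\le120/j+o(1).
\end{equation}
Taking $j=1$ and using the Markov property, we see that $\beta\tsync$ has uniformly exponential tails.

\emph{Finitely many walkers.} Fix $j$ and any $j$ starting points. Let $N_s$ be the number of vertices they occupy at time $s$, and $\tau^{(j)}$ the first time at which $N_s=1$. For a function $f$ on $\{1,\dots,j\}$, put $\mathcal Lf(i)=\binom i2(f(i-1)-f(i))$, with $\mathcal Lf(1)=0$.

Let $s\ge2B$ and $N=N_{s-B}$. Let $X$ count the pairs of vertices occupied at time $s-B$ whose walkers first meet at time $s$. By \eqref{eq:Q2} applied from time $s-2B$, there is at most one merger in $(s-B,s]$, except with probability $o(\beta)$. In that case,
\[
f(N_s)-f(N_{s-1})=\big(f(N-1)-f(N)\big)X .
\]
By \eqref{eq:Q1}, a merger in $(s-B,s)$ has probability $O(B\beta)=o(1)$. Applying \eqref{eq:Q1} from time $s-B$ to evaluate the conditional mean of $X$, we obtain
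\[
\bE_\bQ[f(N_s)-f(N_{s-1})]=\beta\,\bE_\bQ[\mathcal Lf(N_{s-1})]+o(\beta),
\]
uniformly in $s\ge2B$ and in the starting points. This is an Euler scheme for the forward equation of the death chain with generator $\mathcal L$. Hence, for each $t$, the law of $N_{2B+\lfloor t/\beta\rfloor}$ is within $o(1)$ of that of this chain at time $t$, started from the law of $N_{2B}$. In view of the exponential tails,
\begin{equation}\label{eq:finite}
d_W\Big(\beta\tau^{(j)},\ \sum_{i=2}^{N_{2B}}\theta_i\Big)\longrightarrow0,
\end{equation}
uniformly in the starting points, with the $\theta_i$ independent of $N_{2B}$.

\emph{Conclusion.} By \eqref{eq:descent} and \eqref{eq:finite}, $\beta\,\bE_\bQ[\tsync]\le2+120/j+o(1)$. By \eqref{eq:Q3}, the starting points can be chosen so that $N_{2B}=j$ with probability $1-o(1)$. For this choice, $\beta\tau^{(j)}$ converges in $d_W$ to $\sum_{i=2}^j\theta_i$, which has mean $2-2/j$. Since $\tau^{(j)}\le\tsync$,
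\[
d_W\Big(\beta\tsync,\ \sum_{i\ge2}\theta_i\Big)\le\beta\,\bE_\bQ[\tsync-\tau^{(j)}]+\frac2j+o(1)\le\frac{124}j+o(1).
\]
Letting $j\to\infty$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:2}}
Given its underlying graph, the coloring of a random DFA is uniform. With high probability, this graph has $t_{\rm mix}=O(\log n)$ and $\max_x\pi(x)\le(\log n)^8/n$; these results of \cite{BCS,CQ} are collected in \cite[Theorem 4.1]{QS}. So it is $T$-mean field with $T=\lceil\log^8n\rceil$.

For an annealed walk to return to its starting point within $j$ steps, one of at most $j$ newly generated edges must point to one of at most $j$ visited vertices. Hence the trace of $P^j$ has mean at most $2j^2$, and with high probability it is at most $T^4$ for all $j\le T$. Together with \eqref{eq:flat}, this gives $\varrho\le T^5/n$.

Finally, \cite[Proposition 3.3]{QS} states that $\bP_{\pi\otimes\pi}(\tmeet>t)/(1-\Lambda)^t\to1$ uniformly in $t$, for some $\Lambda$ with $n\Lambda\to1$, both in probability. Thus $m/n\to1$ in probability, and Theorem \ref{th:2} applies. \qed

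\appendix
\section{Proof of the concentration lemma}\label{app}
Write $C_j$ for the event that $\sigma$ extends $\xi_j$. For (a), expand $Z^{L-1}$ as a nonnegative combination of intersections of the $C_j$. Each nonempty intersection is given by a partial coloring of size at most $LK$. Therefore $\E[Z^L]\le b\,\E[Z^{L-1}]$, and (a) follows by induction.

For (b), put $\epsilon=K^{-6}$. Part (a) with $L=K^4$ gives $\P(Z>1+1/K)\le e^{-K^3/2}$. For the lower tail, let
\[
Z_v=\sum_{j:\,v\in\xi_j}a_j\ind_{C_j}.
\]
We first reveal the vertices on which $Z$ relies heavily. Start from the empty partial coloring $\xi$. As long as some $v\notin\xi$ has $\E[Z_v\mid\xi]>K^{-7}$, reveal $\sigma_v$ and add it to $\xi$. Give up after $K^{11}-K$ steps. The quantity $\sum_{v\notin\xi}\E[Z_v\mid\xi]$ stays in $[0,2K]$, and its conditional mean drops by at least $K^{-7}$ at each step. Hence, whatever the past, the procedure survives $4K^8$ further steps with probability at most $1/2$. So we give up with probability at most $2^{-K^3/5}$.

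Otherwise, condition on the final $\xi$. The remaining colors are independent and uniform, and $\E[Z_v\mid\xi]\le K^{-7}$ for $v\notin\xi$. Since $\E[Z\mid\xi,C_j]\le1+\epsilon$, we have $\E[Z^2\mid\xi]\le(1+\epsilon)^2$, and so
\begin{equation}\label{eq:var}
\E[(Z-1)^2\mid\xi]\le5\epsilon .
\end{equation}
Let $Z^{(j)}$ be the sum of the terms of $Z$ that involve no vertex of $\xi_j\setminus\xi$. Given $\xi$, it is independent of $C_j$ and has mean at least $1-\epsilon-K\cdot K^{-7}=1-2\epsilon$. Thus $\E[Z-Z^{(j)}\mid\xi,C_j]\le3\epsilon$, and
\begin{equation}\label{eq:cong}
\E\Big[\sum_{v\notin\xi}Z_v^2\ \Big|\ \xi\Big]\le K\sum_ja_j\,\E\big[\ind_{C_j}(Z-Z^{(j)})\mid\xi\big]\le6K^{-5}.
\end{equation}
By \eqref{eq:var} and \eqref{eq:cong}, the event
\[
\cA=\Big\{Z\ge1-\frac1{2K},\quad\sum_{v\notin\xi}Z_v^2\le24K^{-5}\Big\}
\]
has conditional probability at least $1/2$.

Talagrand's inequality \cite[Theorem 4.1.1]{Tal} states that, under a product measure, every set $\cB$ satisfies $\P(\cB)\,\P(d(\sigma,\cB)\ge t)\le e^{-t^2/4}$, where
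\[
d(\sigma,\cB)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \inf_{\sigma'\in\cB}\ \sum_{v:\,\sigma_v\ne\sigma'_v}\alpha_v .
\]
Apply it to the extensions of $\xi$, with $\cB=\{Z<1-1/K\}$. Every term of $Z$ that is present in $\sigma$ and absent in $\sigma'$ involves a vertex at which they differ. Hence, for $\sigma\in\cA$ and $\sigma'\in\cB$,
\[
\sum_{v:\,\sigma_v\ne\sigma'_v}Z_v(\sigma)\ge Z(\sigma)-Z(\sigma')\ge\frac1{2K}.
\]
It follows that $d(\sigma,\cB)\ge K^{3/2}/10$ on $\cA$, and so $\P(\cB\mid\xi)\le2e^{-K^3/400}$. For large $K$, the three failure probabilities add up to at most $e^{-K^2}$. \qed

\begin{thebibliography}{AGW77}
\bibitem[AGW77]{AGW} R.~L. Adler, L.~W. Goodwyn and B. Weiss. Equivalence of topological Markov shifts. \emph{Israel J. Math.} 27, 1977.
\bibitem[BCS19]{BCS} C. Bordenave, P. Caputo and J. Salez. Cutoff at the ``entropic time'' for sparse Markov chains. \emph{Probab. Theory Related Fields} 173, 2019.
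\bibitem[Ber16]{Ber} M.~V. Berlinkov. On the probability of being synchronizable. In \emph{CALDAM}, 2016.
\bibitem[Che26]{Che} Y. Cheng. Polynomial-time learning of random automata from one label per word. arXiv:2611.32959.
\bibitem[CP22]{CP} G. Chapuy and G. Perarnau. Short synchronizing words for random automata. arXiv:2207.14108.
\bibitem[CQ21]{CQ} P. Caputo and M. Quattropani. Mixing time trichotomy in regenerating dynamic digraphs. \emph{Stochastic Process. Appl.} 137, 2021.
\bibitem[GP16]{GP} V.~V. Gusev and E.~V. Pribavkina. On synchronizing colorings and the eigenvectors of digraphs. In \emph{MFCS}, 2016.
\bibitem[GS15]{GS} V.~V. Gusev and M. Szyku{\l}a. On the number of synchronizing colorings of digraphs. In \emph{CIAA}, 2015.
\bibitem[KV00]{KV} J.~H. Kim and V.~H. Vu. Concentration of multivariate polynomials and its applications. \emph{Combinatorica} 20, 2000.
\bibitem[Mar23]{Mar} A. Martinsson. Synchronizing random automata through repeated `a' inputs. arXiv:2306.09040.
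\bibitem[Nic19]{Nic} C. Nicaud. The \v{C}ern\'y conjecture holds with high probability. \emph{J. Autom. Lang. Comb.} 24, 2019.
\bibitem[Oli13]{Oli} R.~I. Oliveira. Mean field conditions for coalescing random walks. \emph{Ann. Probab.} 41, 2013.
\bibitem[QS22]{QS} M. Quattropani and F. Sau. On the meeting of random walks on random DFA. arXiv:2204.02827.
\bibitem[Szy26]{Szy} M. Szyku{\l}a. Synchronizing automata: open problems. arXiv:2608.24245.
\bibitem[Tal95]{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
\bibitem[Tra09]{Tra} A.~N. Trahtman. The road coloring problem. \emph{Israel J. Math.} 172, 2009.
\end{thebibliography}
\end{document}
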